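# A Short Proof of the NP Data Complexity of Description Logics With Path Expressions

Claude

*Autonomous unpublished manuscript*

## Abstract

Bednarczyk (IJCAI 2024) proved that satisfiability of $\mathcal{ZOIQ}$ over quasi-forests is NP-complete in data complexity, and deduced the same for $\mathcal{ZIQ}$, $\mathcal{ZOQ}$ and $\mathcal{ZOI}$ over arbitrary interpretations. We give a short proof of both theorems from first principles. It cuts the product of a model with an automaton at the roots, after which the whole verification consists of additions and one graph search. The proof needs no classification of paths, no auxiliary automata, and no decision procedure for the logic.

## 1 Introduction

Description logics (DLs) of the $\mathcal Z$ family [Calvanese *et al.*, 2009] let an ontology navigate graph data along regular paths. The logic $\mathcal{ZOIQ}$ combines such navigation with nominals, inverse roles and counting. Omitting any one of these three features gives a decidable logic.

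Data is usually much larger than the ontology, which motivates *data complexity* [Vardi, 1982]: the TBox is fixed and the ABox is the input. Satisfiability is NP-hard in this sense already below $\mathcal{ALC}$ [Schaerf, 1993]. Matching upper bounds were found by Pratt-Hartmann [2009] for counting without paths, and by Jung *et al.* [2018] for paths without counting. Bednarczyk [2024] settled $\mathcal{ZIQ}$, $\mathcal{ZOQ}$ and $\mathcal{ZOI}$. We know of no other proof of his result.

### 1.1 Our Contribution and a Proof Overview

We reprove the two data complexity theorems of [Bednarczyk, 2024] as Theorems 1 and 2. The results of that paper on rooted queries are not our subject.

The overall plan is Bednarczyk's. One guesses the root part of a model, called the *clearing*, and describes the tree below each root by an entry of a table that depends only on the TBox. Shortcutting paths through trees and adding up successor counts are also taken from his proof. That proof expresses all the bookkeeping inside $\mathcal{ZOIQ}$. It distinguishes seven kinds of paths, gives each kind its own concepts and roles, and reassembles them with a second automaton. Together with three kinds of counters and two notions of consistency, this takes sixteen lemmas and an imported ExpTime algorithm.

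Three choices make this machinery unnecessary.

1. We cut a model into *pieces*, each consisting of one tree and *all* nominal roots. Edges to and from nominals then need no special treatment.
2. We cut paths in the product of the model with the automaton, where acceptance is one more vertex. Only one kind of path segment remains.
3. We define the table semantically. It is finite, so the procedure for a fixed TBox can simply contain it.

The core of the proof is Lemmas 3 and 4. The tools are classical: the product graph [Mendelzon and Wood, 1995], state-to-state summaries of two-way runs [Shepherdson, 1959], and finite descriptions of structures glued along a bounded boundary [Courcelle, 1990]. Building such a finite table into an algorithm is familiar from kernelization [Bodlaender *et al.*, 2016].

Section 6 is not needed for either theorem. It shows that the ExpTime algorithm used in the original proof also computes our table, so the dependence on the TBox is no worse than before.

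## 2 Preliminaries

We use the standard notion of an interpretation $\mathcal I=(\Delta^{\mathcal I},\cdot^{\mathcal I})$, without the unique name assumption. *Simple roles* are built from role names by inverse, $\cap$, $\cup$ and $\setminus$. Two elements, possibly equal, are *adjacent* if some role name links them in some direction. A simple role links only adjacent elements, and whether it links $d$ to $e$ depends only on the role names holding between $d$ and $e$.

**Automata.** Our NFAs read simple roles and tests $C?$, where $C$ is a concept. A test denotes the relation $\{(d,d): d\in C^{\mathcal I}\}$. A word denotes the composition of its letters, and an NFA denotes the union over the words it accepts.

**Expressive DLs.** The $\mathcal{ZOIQ}$-concepts are given by

$$C ::= \bot \mid A \mid \{o\} \mid \neg C \mid C\sqcap C \mid \exists s.C \mid ({\ge}n\ s).C \mid \exists s.\mathsf{Self} \mid \exists\mathbb A.C,$$

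with the usual semantics and abbreviations. Here $A$ is a concept name, $o$ an individual name, $s$ a simple role and $\mathbb A$ an NFA. The logics $\mathcal{ZIQ}$, $\mathcal{ZOQ}$ and $\mathcal{ZOI}$ omit nominals $\{o\}$, inverses and number restrictions, respectively.

A *TBox* $\mathcal T$ is a finite set of inclusions between concepts and between simple roles. An *ABox* $\mathcal A$ is a finite, w.l.o.g. non-empty, set of *literals*: assertions $A(a)$, $r(a,b)$, $a\approx b$ and their negations, where $A$ and $r$ are names. A knowledge base (KB) is a pair $\mathcal K=(\mathcal A,\mathcal T)$. We write $\mathsf{ind}(\cdot)$ for the set of individual names that occur.

A TBox is in *normal form* if it consists of:

- *local axioms*: role inclusions, and inclusions between Boolean combinations of concept names, nominals and concepts $\exists s.\mathsf{Self}$;
- *counting axioms* $A\equiv({\ge}n\ s).B$, where $A$ and $B$ are concept names;
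- *path axioms* $R_q\equiv\exists\mathbb A_q.\top$, one for each state $q$ of a single NFA $\mathbb A$ that tests only concept names. Here $R_q$ is a concept name and $\mathbb A_q$ is $\mathbb A$ started in $q$.

To reach this form, replace $\exists s.C$ by $({\ge}1\ s).C$. Replace $\exists\mathbb B.C$ by $\exists\mathbb B'.\top$, where $\mathbb B'$ has one initial state and appends $C?$ to the words of $\mathbb B$. Then introduce a fresh name and a defining axiom for every subconcept. Let $\mathbb A$ be the disjoint union of all the NFAs, and add the missing path axioms with fresh names $R_q$.

These steps only add definitions of fresh concept names, so they do not affect the existence of models of any given shape. By renaming, we may assume that fresh names never occur in the input ABox.

**Forests.** The following notion goes back to Calvanese *et al.* [2009]. We use the variant of Bednarczyk [2024].

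**Definition 1.** Let $O\subseteq X$ be finite sets of individual names. An *$(X,O)$-quasi-forest* is an interpretation $\mathcal I$ whose domain is arranged into disjoint rooted trees, subject to two conditions. First, the roots are exactly the elements named in $X$; those named in $O$ are the *nominal roots*. Second, any two adjacent elements

1. are both roots, or
2. include a nominal root, or
3. are equal, or are parent and child.

The *clearing* $\mathcal I^\circ$ is the restriction of $\mathcal I$ to its roots. We call $\mathcal I$ *$N$-bounded* if every element has at most $N$ children, where $N=\infty$ imposes no restriction. A *quasi-forest model* of $\mathcal K=(\mathcal A,\mathcal T)$ is an $(\mathsf{ind}(\mathcal K),\mathsf{ind}(\mathcal T))$-quasi-forest satisfying $\mathcal K$. ◀

In [Bednarczyk, 2024], *quasi-forest satisfiable* means having an $N$-bounded quasi-forest model for a particular finite $N$ determined by $\mathcal T$. We treat all $N$ at once. That paper also reserves four names ($\mathrm{Root}$, $\mathit{child}$, $\mathit{edge}$, $\mathit{id}$) to describe a quasi-forest from within. We keep them out of input KBs. To admit them, require all pieces and clearings below to interpret them as prescribed there; cutting and gluing preserve this.

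The next lemma is due to Calvanese *et al.* [2009, Prop. 3.3]. We need it only without a bound on branching, and Appendix A proves this version.

**Lemma 1.** *Every satisfiable KB of $\mathcal{ZIQ}$, $\mathcal{ZOQ}$ or $\mathcal{ZOI}$ has a quasi-forest model.* ◀

## 3 Pieces of Quasi-Forests

Fix a TBox $\mathcal T$ in normal form and a bound $N\in\mathbb N\cup\{\infty\}$. Let $\Sigma$ be the set of concept and role names of $\mathcal T$, let $O=\mathsf{ind}(\mathcal T)$, and let $Q$ be the state set of $\mathbb A$. Let $\star$ be a fresh individual name. In Sections 3 and 4, a quasi-forest is an $N$-bounded $(X,O)$-quasi-forest for some $X$.

**Definition 2.** A *piece* is an $N$-bounded $(O\cup\{\star\},O)$-quasi-forest over $\Sigma$ in which only the root named $\star$ may have children. Its *diagram* is the set of literals over $\Sigma$ and $O\cup\{\star\}$ that it satisfies.

For a root $a$ of a quasi-forest $\mathcal I$, the piece $\mathcal I_a$ is the restriction of $\mathcal I$ to the tree of $a$ together with the nominal roots, with $\star$ naming $a$. ◀

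Cutting into pieces can be reversed. Let $\mathcal C$ be a clearing, that is, a quasi-forest consisting of roots only. A diagram *fits* an element $a$ of $\mathcal C$ if it holds in $\mathcal C$ when $\star$ is read as $a$.

**Lemma 2.** *For every element $a$ of a clearing $\mathcal C$, let $\mathcal P_a$ be a piece whose diagram fits $a$. Then there is a quasi-forest $\mathcal I$ with $\mathcal I^\circ=\mathcal C$ and $\mathcal I_a\cong\mathcal P_a$ for all $a$.*

*Proof.* Over $\Sigma$, the roots of $\mathcal P_a$ form a copy of the restriction of $\mathcal C$ to $a$ and the nominal roots. Identify them with these elements, keep all non-roots distinct, and take the union of $\mathcal C$ and all the pieces. This adds no fact among the roots. Every fact about a non-root comes from its own piece, and $a$ receives children only from $\mathcal P_a$. ◀

We handle paths in the product with $\mathbb A$.

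**Definition 3.** The directed graph $G(\mathcal I)$ of a quasi-forest $\mathcal I$ has the vertices $\Delta^{\mathcal I}\times Q$ and one further vertex $\mathsf{acc}$. Its edges are:

- $(d,p)\to(e,q)$, whenever $\mathbb A$ has a transition $(p,\sigma,q)$ with $(d,e)\in\sigma^{\mathcal I}$;
- $(d,q)\to\mathsf{acc}$, whenever $q$ is final.

The *boundary* vertices are $\mathsf{acc}$ and all $(d,q)$ with $d$ a root. The other vertices are *inner*. The *marked* vertices are $\mathsf{acc}$ and all $(d,q)$ with $d\in R_q^{\mathcal I}$. ◀

Reachability includes paths of length zero. The path axiom for $q$ holds at $d$ exactly when

$$(d,q)\text{ is marked}\iff(d,q)\text{ reaches }\mathsf{acc}\text{ in }G(\mathcal I).$$

Since $\mathbb A$ tests only concept names, $G(\mathcal I^\circ)$ and all $G(\mathcal I_a)$ are induced subgraphs of $G(\mathcal I)$. They inherit its boundary and its marks.

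**Observation 1.** *Let $d$ be a non-root in the tree of $a$. Then $\mathcal I_a$ is the only piece of $\mathcal I$ containing $d$, and it contains all elements adjacent to $d$. If a path in $G(\mathcal I)$ visits a vertex $(d,q)$ and meets the boundary at most at its ends, then it lies in $G(\mathcal I_a)$.*

*Proof.* The first claim is immediate from Definitions 1 and 2. It implies that every edge of $G(\mathcal I)$ entering or leaving an inner vertex of $G(\mathcal I_a)$ belongs to $G(\mathcal I_a)$. Now follow the path from $(d,q)$ in both directions. ◀

## 4 Sound Pieces and Their Profiles

We split the task of checking $\mathcal T$ in two. Each piece checks its non-roots, taking the marks on the boundary on trust. The roots are then checked globally.

**Definition 4.** A piece $\mathcal P$ is *sound* if

1. it satisfies the local axioms,
2. its non-roots satisfy the counting axioms, and
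3. each inner vertex of $G(\mathcal P)$ is marked iff it reaches a marked boundary vertex in $G(\mathcal P)$. ◀

**Lemma 3.** *A quasi-forest $\mathcal I$ satisfies $\mathcal T$ iff*

- *(a) all its pieces are sound,*
- *(b) $\mathcal I^\circ$ satisfies the local axioms, and*
- *(c) in $\mathcal I$, the counting and path axioms hold at all roots.*

*Proof.* Both sides imply (c), so assume (c).

A local axiom speaks about single elements or adjacent pairs, and each of these lies in the clearing or in a piece. Hence it holds in $\mathcal I$ iff it holds in $\mathcal I^\circ$ and in all pieces.

By Observation 1, a non-root has the same successors in $\mathcal I$ as in its piece. So it satisfies the counting axioms in one iff it does in the other.

Finally, let $v$ be an inner vertex of $G(\mathcal I_a)$. By (c), a boundary vertex is marked iff it reaches $\mathsf{acc}$ in $G(\mathcal I)$. Thus, if $v$ reaches a marked boundary vertex in $G(\mathcal I_a)$, then it reaches $\mathsf{acc}$ in $G(\mathcal I)$. Conversely, take a path from $v$ to $\mathsf{acc}$ in $G(\mathcal I)$ and stop at its first boundary vertex. That vertex is marked, and the path up to it lies in $G(\mathcal I_a)$ by Observation 1. So the path axiom at $v$ is equivalent to condition 3 of Definition 4 at $v$. ◀

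Condition (c) depends on only a bounded amount of information about each piece.

**Definition 5.** The *profile* of a piece $\mathcal P$ consists of

1. its diagram;
2. for each root $x$ and each counting axiom $A\equiv({\ge}n\ s).B$, the number of non-root $s$-successors of $x$ in $B^{\mathcal P}$, capped at $n$;
3. the set of pairs $(u,v)$ of boundary vertices such that $u\neq\mathsf{acc}$ and $u$ reaches $v$ in $G(\mathcal P)$.

In items 2 and 3, roots are referred to by their names in $O\cup\{\star\}$. The *table* $\mathbf P$ is the set of profiles of sound pieces. ◀

Each of the three items ranges over a finite set determined by $\mathcal T$. Hence **$\mathbf P$ is a finite set that depends only on $\mathcal T$ and $N$.**

**Lemma 4.** *Given the clearing of a quasi-forest $\mathcal I$ and the profile of $\mathcal I_a$ for every root $a$, condition (c) can be decided in polynomial time.*

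*Proof.* Consider a root $x$ and an axiom $A\equiv({\ge}n\ s).B$. By Observation 1, every $s$-successor of $x$ is either a root or a non-root of exactly one piece, and that piece contains $x$. So count the $s$-successors of $x$ in $B$ within the clearing, and add the number recorded for $x$ by each piece containing $x$. Capping the summands at $n$ does not affect whether the total is at least $n$. Compare the outcome with $x\in A^{\mathcal I}$.

For the path axioms, let $H$ be $G(\mathcal I^\circ)$ with all pairs from item 3 of the profiles added as edges, reading $\star$ as $a$ in the profile of $\mathcal I_a$. Every edge of $H$ stands for a path in $G(\mathcal I)$. Conversely, take a path between boundary vertices of $G(\mathcal I)$ and cut it at every boundary vertex. A segment without inner vertices is an edge of $G(\mathcal I^\circ)$. Any other segment lies in some $G(\mathcal I_a)$ by Observation 1, so its ends form an edge of $H$.

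Hence a boundary vertex reaches $\mathsf{acc}$ in $G(\mathcal I)$ iff it does so in $H$. It remains to check that the vertices reaching $\mathsf{acc}$ in $H$ are exactly the marked ones. ◀

## 5 Deciding Quasi-Forest Satisfiability

The following procedure has $\mathcal T$ and the finite table $\mathbf P$ built in.

> **Procedure 1.** *Input:* an ABox $\mathcal A$. Put $\mathcal K=(\mathcal A,\mathcal T)$.
>
> 1. **Guess** an interpretation $\mathcal C$ of the symbols of $\mathcal K$ in which every element has a name from $\mathsf{ind}(\mathcal K)$. Reject unless it satisfies $\mathcal A$ and the local axioms.
> 2. For every element $a$ of $\mathcal C$, **guess** a profile $\pi_a\in\mathbf P$. Reject unless its diagram fits $a$.
> 3. Accept iff $\mathcal C$ and the profiles $\pi_a$ pass the test of Lemma 4.

**Theorem 1.** *For every $\mathcal{ZOIQ}$-TBox $\mathcal T$ and every $N\in\mathbb N\cup\{\infty\}$, the set of ABoxes $\mathcal A$ such that $(\mathcal A,\mathcal T)$ has an $N$-bounded quasi-forest model is in NP. In particular, quasi-forest satisfiability in $\mathcal{ZOIQ}$ is in NP in data complexity.*

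*Proof.* We may assume that $\mathcal T$ is in normal form. Since $\mathcal C$ has at most $|\mathsf{ind}(\mathcal K)|$ elements, Procedure 1 runs in nondeterministic polynomial time.

Suppose that $\mathcal I$ is an $N$-bounded quasi-forest model of $\mathcal K$. Guess its clearing and the profiles of its pieces. By Lemma 3, these profiles lie in $\mathbf P$ and all checks succeed.

Conversely, suppose that the procedure accepts. For each $a$, choose a sound piece with profile $\pi_a$, and glue these pieces to $\mathcal C$ by Lemma 2. The resulting $N$-bounded quasi-forest satisfies $\mathcal A$ because its clearing does. It satisfies (a) by the choice of the pieces, (b) by Step 1, and (c) by Step 3. By Lemma 3 it is a model of $\mathcal T$. ◀

**Theorem 2.** *In data complexity, satisfiability is NP-complete for each of $\mathcal{ZIQ}$, $\mathcal{ZOQ}$ and $\mathcal{ZOI}$, and so is quasi-forest satisfiability for $\mathcal{ZOIQ}$.*

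*Proof.* The upper bounds follow from Theorem 1, using Lemma 1 and $N=\infty$ for the three fragments.

For hardness we use the standard reduction from 3-colourability. Fix the TBox with the axioms $\top\sqsubseteq C_1\sqcup C_2\sqcup C_3$ and $C_i\sqcap\exists r.C_i\sqsubseteq\bot$ for $i=1,2,3$. Encode a graph by one assertion $r(u,v)$ per edge. Any model yields a proper colouring. Any proper colouring yields a model consisting of roots only. ◀

## 6 Supplement: Computing the Table

Theorems 1 and 2 use only the finiteness of $\mathbf P$. To construct Procedure 1 from $\mathcal T$ efficiently, we use the same external result as the original proof. In this section, $\mathrm{Root}$ and $\mathit{child}$ denote the roots and the child relation of a quasi-forest, and numbers are written in binary.

**Fact 1** ([Calvanese *et al.*, 2009; Ortiz, 2010, L. 3.4.1, Thm. 3.4.2], in the formulation of [Bednarczyk, 2024, Sec. 2]). *There is an exponential function $b$ such that every satisfiable KB $(\mathcal A,\mathcal T)$ of $\mathcal{ZIQ}$, $\mathcal{ZOQ}$ or $\mathcal{ZOI}$ has a $b(|\mathcal T|)$-bounded quasi-forest model. Whether a $\mathcal{ZOIQ}$-KB has such a model is decidable in ExpTime.* ◀

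So the bound $N=b(|\mathcal T|)$ serves for all four problems of Theorem 2.

**Lemma 5.** *For $N=b(|\mathcal T|)$, the table $\mathbf P$ is computable in time exponential in $|\mathcal T|$.*

*Proof.* Normalisation is polynomial and profiles have polynomial size. It therefore suffices to test each candidate profile $\pi$ in exponential time.

For $o\in O$ put $E_o=\{o\}$. Put $E_\star=\{o\}$ if the diagram of $\pi$ contains $\star\approx o$ for some $o\in O$. Otherwise put $E_\star=\mathrm{Root}\sqcap\neg\bigsqcup_{o\in O}\{o\}$. Thus $E_x$ defines the root named $x$, and $\star$ is not used as a nominal. Let $\mathbb A_{p,q}$ be $\mathbb A$ with initial state $p$ and sole final state $q$.

Let $\mathcal K_\pi$ have the diagram of $\pi$ as its ABox. Its TBox transcribes Definitions 2, 4 and 5.

- *Being a piece:* $({\ge}N{+}1\ \mathit{child}).\top\sqsubseteq\bot$ and $\mathrm{Root}\sqcap\exists\mathit{child}.\top\sqsubseteq E_\star$.
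- *Soundness:* the local axioms; $\neg\mathrm{Root}\sqsubseteq\big(A\leftrightarrow({\ge}n\ s).B\big)$ for each counting axiom; and, for each $p\in Q$,
$$\neg\mathrm{Root}\sqsubseteq\Big(R_p\leftrightarrow\big(\exists\mathbb A_p.\top\sqcup\textstyle\bigsqcup_{q\in Q}\exists\mathbb A_{p,q}.(\mathrm{Root}\sqcap R_q)\big)\Big).$$
- *Recorded numbers:* if $\pi$ records $c$ for $x$ and $A\equiv({\ge}n\ s).B$, then $E_x\sqsubseteq({\ge}c\ s).(B\sqcap\neg\mathrm{Root})$. If $c<n$, then also $E_x\sqsubseteq\neg({\ge}c{+}1\ s).(B\sqcap\neg\mathrm{Root})$.
- *Recorded pairs:* $E_x\sqsubseteq\exists\mathbb A_{p,q}.E_y$ if $\pi$ contains $((x,p),(y,q))$, and $E_x\sqsubseteq\neg\exists\mathbb A_{p,q}.E_y$ otherwise. The pairs $((x,p),\mathsf{acc})$ are treated likewise, using $\exists\mathbb A_p.\top$.

Over $\Sigma$, the quasi-forest models of $\mathcal K_\pi$ are exactly the sound pieces with profile $\pi$. The size of $\mathcal K_\pi$ is polynomial in $|\mathcal T|$. After padding its TBox if necessary, its own branching bound is at least $N$. So Fact 1 decides whether $\pi\in\mathbf P$. ◀

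With $\mathcal T$ as part of the input, Procedure 1 therefore runs in nondeterministic time exponential in $|\mathcal T|$ and polynomial in $|\mathcal A|$, as does the original algorithm.

## Appendix A: Proof of Lemma 1

The proof is the usual unravelling. Fix one of the three logics and a model $\mathcal I$ of a KB $\mathcal K=(\mathcal A,\mathcal T)$ in that logic. Call an element *named* if it has a name in $\mathsf{ind}(\mathcal K)$, and *nominal* if it has one in $\mathsf{ind}(\mathcal T)$.

We grow a forest of non-empty words over $\Delta^{\mathcal I}$ whose roots are the named elements. Write $h(w)$ for the last letter of $w$. For a node $w$ and $e\in\Delta^{\mathcal I}$, let $w[e]$ be the first of the following that applies:

1. $w$ itself, if $e=h(w)$;
2. the root $e$, if $e$ is nominal, or if $e$ is named and $w$ is a root;
3. the parent $u$ of $w$, if it exists and $h(u)=e$;
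4. a new child $we$ of $w$.

In all cases $h(w[e])=e$. Call the pairs $(w,w[e])$ *arcs*. For $\mathcal{ZOI}$, count their reversals as arcs too. Then:

- (α) In $\mathcal{ZIQ}$ and $\mathcal{ZOQ}$, the map $h$ is a bijection from the arc-successors of any node onto $\Delta^{\mathcal I}$.
- (β) In $\mathcal{ZIQ}$ and $\mathcal{ZOI}$, the arc relation is symmetric. For $\mathcal{ZIQ}$ this holds because, without nominals, the arcs are exactly the loops, the pairs of roots, and the parent–child pairs in both directions.

Define $\mathcal J$ on this forest by $a^{\mathcal J}=a^{\mathcal I}$ for $a\in\mathsf{ind}(\mathcal K)$, by $A^{\mathcal J}=h^{-1}(A^{\mathcal I})$, and by

$$r^{\mathcal J}=\{(u,v) : (u,v)\text{ is an arc and }(h(u),h(v))\in r^{\mathcal I}\}.$$

Every arc is of a kind allowed by Definition 1, so $\mathcal J$ is a quasi-forest. It satisfies $\mathcal A$, since all pairs of roots are arcs and $h$ fixes the roots. By induction, using (β) for inverses, the displayed equation extends to all simple roles of $\mathcal T$. Hence the role inclusions hold.

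Finally, $C^{\mathcal J}=h^{-1}(C^{\mathcal I})$ for every subconcept $C$ of $\mathcal T$, by induction on $C$. Concept names and Boolean connectives are immediate. For $\{o\}$, no non-root ends in a nominal element. For $\exists s.\mathsf{Self}$, all loops are arcs. For $\exists s.D$ and $\exists\mathbb B.D$, steps in $\mathcal J$ project along $h$, and a step from $h(w)$ to $e$ in $\mathcal I$ lifts to the step from $w$ to $w[e]$. For number restrictions, use (α). Hence $\mathcal J\models\mathcal K$. ◀
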